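# Stability of Bond- and Site-Centered Domain Walls in Two-Component Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two fundamental domain walls (DWs) of coupled discrete nonlinear Schrödinger equations on the infinite lattice. For every cross-phase-modulation (XPM) coefficient β>1, we prove an asymptotic formula for the exponentially small eigenvalue that decides their stability at large coupling C. The bond-centered DW is then nonlinearly stable and the site-centered DW is unstable. Hence the numerically reported stabilization of the site-centered DW up to the continuum limit does not occur on the infinite lattice. For β near 3 we prove the same alternative for every C>0. As a by-product, we determine the stability of both kinks of the discrete φ⁴ chain at every coupling.

## I. Introduction

Two fields that repel each other more strongly than themselves separate into domains. The walls between these domains occur in optical fibers and binary Bose–Einstein condensates. In the continuum, their existence and orbital stability are theorems [2,3].

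Kevrekidis, Malomed, Frantzeskakis and Bishop [1] introduced lattice DWs, and linear coupling was added in Ref. [4]. Computing at β=2, the authors of Ref. [1] found the bond-centered DW stable for all C. They found the site-centered DW unstable for C<0.61 and stable from there to C=∞.

The difficulty is that the deciding eigenvalue is smaller than every power of 1/C. The closest earlier results concern scalar problems. They include exponential upper bounds on the pinning barrier [5], formal asymptotics for dark solitons [6], and separatrix-splitting theorems for planar maps with a small step [7,8]. Those theorems start from a separatrix with known complex singularities, and they require a separate proof that a Stokes constant is nonzero. Here the stationary map is four-dimensional and the continuum wall is generally not explicit. Even for the scalar φ⁴ chain, we know only numerical evidence at intermediate coupling [9].

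We overcome these difficulties with a positivity property of the wall. Several tools are borrowed. Matching near a complex singularity is Lazutkin's method (see [7]). Positivity of Borel transforms is used in Ref. [10], and positivity of Fourier transforms in Ref. [11]. The Fourier treatment of the two centerings follows Ref. [5].

Section II formulates the model and the theorem. Section III proves the positivity property. Section IV treats β=3 at arbitrary coupling, and section V treats arbitrary β>1 at strong coupling. Section VI states what remains open.

## II. Formulation of the model

After a factor $e^{iz}$ is removed, the model of Ref. [1] reads

$$iu_z=C\Delta u+(1-|u|^2-\beta|v|^2)u,\qquad iv_z=C\Delta v+(1-|v|^2-\beta|u|^2)v. \tag{1}$$

We label sites by $x\in\mathbb Z$ for the site-centered wall ($\sigma=+1$), and by $x\in\mathbb Z+\frac12$ for the bond-centered wall ($\sigma=-1$). Put

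$$f_\pm=f(x\pm\tfrac12),\quad \nabla f=f_+-f_-,\quad Af=\tfrac12(f_++f_-),\quad s=-C\Delta=4C(1-A^2).$$

With $\kappa=\beta-1>0$, the conserved energy is

$$E=\sum\left[C|\nabla u|^2+C|\nabla v|^2+\tfrac12(1-|u|^2-|v|^2)^2+\kappa|uv|^2\right].$$

For real fields let $\psi=(p,q)=(u+v,u-v)$. Then $E=\sum[\frac C2|\nabla\psi|^2+F(\psi)]$, where

$$F=\tfrac a4(p^2-1)^2+\tfrac a4(q^2-1)^2+\tfrac b2(p^2-1)(q^2-1),\quad a=\tfrac{1+\beta}4,\quad b=\tfrac{3-\beta}4.$$

Note that $a>|b|$. The stationary equation and its linearization are

$$s\psi+F'(\psi)=0,\qquad L=s+F''(\psi). \tag{2}$$

**Lemma 1.** *For each σ, β>1 and C>0, Eq. (2) has exactly one solution with p even and positive, q odd and positive for x>0, and $\psi-(1,\operatorname{sgn}x)\in\ell^2$. It has u,v>0. It is analytic in (β,C) down to C=0, where it is the corresponding anti-continuum pattern of Ref. [1].*

*Proof.* Minimize E over (even, odd) pairs. Replacing $(p,q)$ on $x\ge0$ by $(\max(|p|,|q|),\min(|p|,|q|))$ does not increase E. After this replacement E controls the $\ell^2$ distance to $(1,\operatorname{sgn}x)$, so Fatou's lemma gives a minimizer. A zero of u or v, or of q at $x>0$, would spread to the neighboring sites by the equation, so there is none.

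The matrix $F''(1,\pm1)$ has eigenvalues 2 and κ. The tails therefore decay exponentially, locally uniformly in the parameters, and the essential spectrum of L is positive.

For uniqueness we argue as in Ref. [12]. The identity

$$\sum\left[C(\nabla g)^2-(sf/f)g^2\right]=C\sum f_+f_-\,(\nabla(g/f))^2\ge0 \tag{3}$$

holds for $f=p$. It also holds for $f=q$ and odd g, omitting the terms that divide by $q(0)$. Given two solutions, apply it to both components in both orders and add. This gives

$$\sum(a\delta_p^2+2b\delta_p\delta_q+a\delta_q^2)\le0,\qquad \delta_p=p^2-\tilde p^2,\quad\delta_q=q^2-\tilde q^2,$$

so the solutions coincide.

By (3), on (even, odd) pairs the quadratic form of L is at least $2\sum(ap^2f^2+2bpqfg+aq^2g^2)>0$. Thus L is invertible on that sector, as it also is at C=0. The implicit function theorem (cf. [13]) and uniqueness finish the proof. ∎

Let $\lambda_\sigma$ be the bottom of the spectrum of L on all of $\ell^2$.

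**Lemma 2.** *If $\lambda_\sigma>0$, the wall is nonlinearly stable in the following sense. For complex data at small $\ell^2$ distance ε from it, $(|u|,|v|)$ stays within $O(\varepsilon)$ of it in $\ell^2$ for all z, and the phase energy $E(u,v)-E(|u|,|v|)$ stays $O(\varepsilon^2)$. If $\lambda_\sigma<0$, the linearization of (1) has a positive real eigenvalue.*

*Proof.* We have $E(|u|,|v|)\le E(u,v)\le E_{\rm wall}+O(\varepsilon^2)$. If $\lambda_\sigma>0$, then E is coercive on real fields near the wall, and continuity in z gives the first claim.

In the variables $(u,v)$, the real and imaginary parts of a perturbation obey $f_z=-\tilde Lg$ and $g_z=Lf$, where $\tilde L=\operatorname{diag}(s-su/u,\,s-sv/v)$. By (3), $\tilde L\ge0$, and it has no $\ell^2$ kernel. Hence $\tilde L^{1/2}$ has dense range, and $\tilde L^{1/2}L\tilde L^{1/2}$ has negative spectrum if $\lambda_\sigma<0$. This spectrum is discrete, because L is nonnegative up to finite rank. So $\tilde LL$ has an eigenvalue $-\gamma^2<0$, and γ is a growth rate. ∎

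The theorem involves two more objects. The first is the continuum wall $\psi_0(t)$, which solves $\psi_0''=F'(\psi_0)$. Theorems 2.1 and 3.1 of Ref. [2] give, for β>1, a symmetric solution with strictly monotone u and v and exponential tails. They also show that $L_0=-\partial_t^2+F''(\psi_0)\ge0$, with 0 a simple isolated eigenvalue and eigenfunction $\psi_0'$. We write $i\tau$ for the first singularity of $\psi_0$ on the positive imaginary axis.

The second is a function m on $[0,\pi]$ that solves

$$(1-\cos k)\,m=m*m*m,\qquad (f*g)(k)=\int_0^kf(l)g(k-l)\,dl. \tag{4}$$

Define it by iterating $m\mapsto m^{*3}/(1-\cos k)$ from $m=1$. The iterates increase. They stay below $\cosh5k$, because

$$\frac{(\cosh5k)^{*3}}{\cosh5k}=\frac{k^2}{8}\Big(1+\frac{3\tanh5k}{5k}\Big)\le1-\cos k,$$

as one checks on $[0,\frac15]$, $[\frac15,1]$ and $[1,\pi]$. Thus $1\le m\le1+O(k^2)$. Extend m by zero and put $S=m^{*4}(2\pi)\ge2\pi^3/3$.

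**Theorem.**

**(a)** *For every β>1 we have $0<\tau<\infty$. As $C\to\infty$, locally uniformly in β,*

$$\lambda_\sigma=-\sigma\,\frac{64\pi^3S}{(1+\beta)\|\psi_0'\|_{L^2}^2}\;C^{5/2}e^{-2\pi\tau\sqrt C}\,(1+o(1)). \tag{5}$$

*So for all large C the bond-centered DW is nonlinearly stable and the site-centered DW is unstable.*

**(b)** *There is δ>0 such that $\lambda_->0>\lambda_+$ for $|\beta-3|<\delta$ and every C>0.*

**(c)** *For every β>1 the same signs hold at small C, and each $\lambda_\sigma$ vanishes for at most finitely many C.*

## III. Positivity in the strong-XPM model

Let $B_n=A^n\delta_0$ be the centered binomial distribution, whose Fourier transform is $\cos^n(k/2)$. On either lattice, let $\mathcal A$ be the space of sums $\sum c_nB_n$ with norm $\sum|c_n|$. Let $\mathcal K$ be the cone on which all $c_n\ge0$.

On $\mathcal K$ this norm is the $\ell^1$ norm, and Fourier transforms are nonnegative and nonincreasing on $[0,\pi]$. The cone is closed in $\ell^1$, since a uniform limit on $[0,1]$ of power series with nonnegative coefficients is another such series. The operators A, $e^{-ts}$ and $(s+c)^{-1}$, with $t,c>0$, preserve $\mathcal K$.

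Put $b_r(x)=1/[(r+x)!(r-x)!]$, a positive multiple of $B_{2r}$. Vandermonde's identity and a direct calculation give

$$(j+l)!\,b_jb_l=\sum_{r\le\min(j,l)}\frac{b_r}{(j-r)!(l-r)!},\qquad \nabla B_n=-\frac{4x}{n+1}B_{n+1}. \tag{6}$$

So $\mathcal K$ is closed under products. It is also closed under $f\star g$, defined as the even decaying solution of $\nabla(f\star g)=f\nabla g$.

For $x\ge0$, summation from infinity gives $0\le(B_j\star B_l)(x)\le B_j(x+\frac12)B_l(x)$. Therefore

$$\|B_jB_l\|,\ \|B_j\star B_l\|\le\epsilon_{\max(j,l)},\qquad\epsilon_n=\max B_n\to0. \tag{7}$$

Both products, and $(s+c)^{-1}$, are also bounded on the larger space $\mathcal E$ of even sequences with norm $\sup(1+|x|)|f|$.

**Proposition 3.** *For both walls and all β>1, C>0, the sequences $N=1-u^2-v^2$ and $M=uv$ lie in $\mathcal K$. For β=3, so do $\rho=1-q^2$ and $d=\nabla q$.*

*Proof.* Put $H=(\nabla u)^2+(\nabla v)^2$ and $J=-\nabla u\nabla v$. Also put

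$$\tilde N=AN+\tfrac12H=1-u_+u_--v_+v_-,\qquad \tilde M=AM+\tfrac12J=\tfrac12(u_+v_-+u_-v_+).$$

The stationary equations are $su=Nu-\kappa Mv$ and $sv=Nv-\kappa Mu$. The product rules $s(fg)=f\,sg+g\,sf-2CA(\nabla f\nabla g)$ and $\nabla(fg)=Af\,\nabla g+Ag\,\nabla f$ give

$$\begin{aligned}(s+2)N&=2N^2+4\kappa M^2+2CAH,&CH&=N\star\tilde N+2\kappa M\star\tilde M,\\ (s+\kappa)M&=(2+\kappa)NM+2CAJ,&CJ&=N\star\tilde M+\tfrac\kappa2M\star\tilde N.\end{aligned} \tag{8}$$

Substitute the right column into the left. Then $Y=(N,M,H,J)$ satisfies $Y=\mathcal M_\beta(Y,Y)$, where $\mathcal M_\beta$ is bilinear and preserves the cone.

*The case β=3.* Here $b=0$, and the maximum principle gives $p=1$ and $|q|\le1$. Solve $q_t=-sq+q-q^3$ from $q=\operatorname{sgn}x$. By comparison on $x>0$, the solution decreases and stays above the wall. By Lemma 1 and dominated convergence it tends to the wall in $\ell^1$. Along this flow,

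$$\rho_t=-(s+2)\rho+2\rho^2+2CA(d^2),\qquad d_t=-(s+2)d+3d\,A\rho+\tfrac12d^3.$$

Initially $(\rho,d)$ is $(B_0,2B_1)$ or $(0,2B_0)$. Picard iteration keeps it in the cone, and the bounded $\ell^1$ norms prevent blow-up in $\mathcal A$. So $\rho,d\in\mathcal K$ in the limit, and $Y=(\rho/2,\rho/4,d^2/2,d^2/4)\in\mathcal K^4$.

*Continuation in β.* The set of β>1 with $Y\in\mathcal K^4$ is closed. To see that it is open, take a member $\beta_0$ with solution $Y_0$. Write $Y_0=Y_1+Y_2$, with $Y_1$ finitely supported and $Y_2$ small in $\mathcal A$. The difference $Z=Y(\beta)-Y_0$ is small in $\mathcal E$ and solves

$$Z=f+\mathcal M_\beta(Y_2,Z)+\mathcal M_\beta(Z,Y_2)+\mathcal M_\beta(Z,Z),$$

where $f=\mathcal M_\beta(Y_0,Y_0)-Y_0+\mathcal M_\beta(Y_1,Z)+\mathcal M_\beta(Z,Y_1)$. Only finitely many values of Z enter f, so $f\to0$ in $\mathcal A$ as $\beta\to\beta_0$. With f held fixed, the equation is a contraction on small balls of both $\mathcal A$ and $\mathcal E$. Hence $Z\to0$ in $\mathcal A$.

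Every coefficient of $Y_0$ is strictly positive. Indeed, $M\ne0$, products contain the lowest basis element by (6), and the resolvents in (8) then generate all higher ones. The right column of (8) passes this on to H and J.

So for any n, the coefficientwise negative part $Y^-$ of $Y(\beta)$ involves only indices above n once β is close to $\beta_0$. Positivity of $\mathcal M_\beta$ and (7) give $\|Y^-\|\lesssim\epsilon_n\|Y\|\,\|Y^-\|$. Thus $Y^-=0$. ∎

## IV. The model with β=3

Let D be the lattice operator with symbol $ik$ on $|k|<\pi$. Suppose $G\in L^2(\mathbb R)$ has spectrum in $[-3\pi,3\pi]$. Define the sequence $\partial G$ as the samples of $G'$ minus D applied to the samples of G. Poisson summation gives

$$\widehat{\partial G}(k)=2\pi i\sigma\,[\hat G(k+2\pi)-\hat G(k-2\pi)],\qquad|k|<\pi. \tag{9}$$

The centering enters through the factor σ.

For β=3 we have $L=(s+2)\oplus L_q$, with $L_q=s+2-3\rho$. Since $0\le\rho\not\equiv0$, $\lambda_\sigma$ is a simple isolated eigenvalue of $L_q$ with an even positive eigenfunction φ. This function is the normalized limit of $(4CA^2+3\rho)^n\rho\in\mathcal K$. Hence $\hat\varphi$ is nonnegative and nonincreasing on $[0,\pi]$.

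The kink q is interpolated by

$$Q(x)=\frac1\pi\int_0^\pi\mu(k)\sin kx\,dk,\qquad\mu=\frac{\hat d}{2\sin(k/2)}>0\ \text{ on }(0,\pi).$$

The sine transform of $q\varphi$ is

$$\nu(k)=\frac1{2\pi}\int_0^\pi\mu(l)\,[\hat\varphi(k-l)-\hat\varphi(k+l)]\,dl\ge0.$$

For $k+l>\pi$, the sign follows from $\hat\varphi(k+l)=\sigma\hat\varphi(2\pi-k-l)$ and $|k-l|\le2\pi-k-l$.

Let R be the band-limited interpolant of ρ, and let w be the samples of $Q'$. Differentiating $sq=\rho q$ gives $sw=D(\rho q)$. Therefore

$$L_qw=D(\rho q)-\rho w+2q^2w=-\partial(RQ)-q\,\partial(1-Q^2).$$

By (9), the cosine transform of $\partial(RQ)$ is $\sigma(\hat\rho*\mu)(2\pi-k)$. The sine transform of $\partial(1-Q^2)$ is $\sigma(\mu*\mu)(2\pi-k)$. Only frequencies in $(0,\pi)$ enter these convolutions, because $2\pi-k>\pi$. Pairing with φ yields the exact identity

$$\lambda_\sigma\int_0^\pi k\mu\hat\varphi\,dk=-\sigma\left[(\hat\varphi*\hat\rho*\mu)(2\pi)+(\nu*\mu*\mu)(2\pi)\right], \tag{10}$$

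with all functions restricted to $(0,\pi)$. The integral and the first convolution are positive, and the second is nonnegative. Hence $\lambda_->0>\lambda_+$ **for every C>0**.

The operator $L_q$ is also the Hessian of the φ⁴ chain $q_{tt}=C\Delta q+q-q^3$. So at every coupling its bond-centered kink is nonlinearly stable and its site-centered kink is unstable.

## V. The strongly coupled lattice

Put $h=C^{-1/2}$ and $t=hx$, and weight lattice sums by h. We identify sequences with functions having spectrum in $|\xi|\le\pi/h$. Let $\mathcal Ig$ be the such function with the same samples as g.

For g real on the real axis, set

$$\|g\|_y^2=\int|g(t+iy)|^2dt=\frac1{2\pi}\int|\hat g|^2\cosh(2\xi y)\,d\xi.$$

Sampling only lowers $|\xi|$. So Poisson summation and the Cauchy–Schwarz inequality give, uniformly in y,

$$\|\mathcal Ig-g\|_y\lesssim h^j\|g^{(j)}\|_y\quad(j=1,2),\qquad\|(\mathcal Ig)'\|_y\lesssim\|g'\|_y. \tag{11}$$

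To interpolate a wall we first subtract $\psi_*=(1,\frac2\pi\operatorname{Si}t)$, whose spectrum lies in $[-1,1]$. On the band, the symbol of s satisfies $1\le\xi^2/s(\xi)\le1+O(h|\xi|)$.

### A. The continuum wall

Extend lattice resolvents by zero outside the band, and take c large. Then $(s+c)^{-1}$ is uniformly bounded into $H^2$ and converges in $L^2$ operator norm to $(c-\partial_t^2)^{-1}$. By (11) and the resolvent identity, $(s+F''(\psi_0)+c)^{-1}\to(L_0+c)^{-1}$ in norm.

So $s+F''(\psi_0)$ is uniformly invertible on (even, odd) pairs. The residual $(s+\partial_t^2)\psi_0$ is $O(h^2)$. A contraction therefore gives a lattice solution

$$\psi=\psi_0+\zeta,\qquad \zeta\text{ band-limited},\qquad\|\zeta\|_{H^2}\lesssim h^2. \tag{12}$$

It is the wall of Lemma 1, because $|\zeta_q|\lesssim h^2\min(1,|t|)$ while $|q_0|\gtrsim\min(1,|t|)$. Resolvent convergence also shows that $\lambda_\sigma\to0$ is simple, and that the rest of the spectrum of L stays above a positive constant.

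**Lemma 4.** *The function $\psi_0$ is analytic on $|\operatorname{Im}t|\le\tau$ except at $\pm i\tau$, with exponential tails there. As $t\to\pm i\tau$ in this strip,*

$$(t\mp i\tau)\psi_0\to(0,\alpha),\quad\alpha=\sqrt{2/a},\qquad\psi_0^{(j)}=O(|t\mp i\tau|^{-j-1}).$$

*Proof.* By Proposition 3, $\hat N$ and $\hat M$ are Laplace transforms of positive measures in the variable $-8h^{-2}\log\cos(h\xi/2)$, which tends to $\xi^2$. By (12) and the continuity theorem for Laplace transforms, $\hat N_0$ and $\hat M_0$ are such transforms in $\xi^2$. They vanish at infinity, so $N_0$ and $M_0$ are positive mixtures of Gaussians $e^{-\gamma t^2}$.

Thus $\rho_0=1-q_0^2=N_0+2M_0$ has nonnegative Taylor coefficients in y at $t=iy$. By Pringsheim's theorem their radius of convergence is $\tau>0$. Both mixtures converge in the simply connected region $\operatorname{Re}t^2>-\tau^2$, and they are bounded there by their values with $t^2$ replaced by $\operatorname{Re}t^2$. The linear equations

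$$-p_0''=(N_0-\kappa M_0)p_0,\qquad-q_0''=(N_0+\kappa M_0)q_0$$

continue $\psi_0$ to this region, which contains the closed strip minus $\pm i\tau$. The same bounds give the tails.

On $t=iy$ write $q_0=ir(y)$, and let primes now denote y-derivatives. Since $N_0+\kappa M_0\asymp\rho_0=1+r^2$, we have $r''\asymp r+r^3$ and $r'\asymp1+r^2$. Hence $\tau<\infty$. Also $p_0^2\le2+r^2$, so r must blow up at τ, or else the solution would continue. Thus $r\asymp1/\eta$ near τ, where $\eta=\tau-y$.

In the time $T=\int r\,dy\to\infty$, the ratio $\chi=p_0/r$ obeys

$$\ddot\chi+3(r'/r^2)\dot\chi+\tfrac\kappa2(\chi+\chi^3)=0.$$

For $y\ge\tau/2$ the damping lies between positive constants. So $\dot\chi^2+\kappa(\chi^2/2+\chi^4/4)+\varepsilon\chi\dot\chi$ decays exponentially for small ε. It follows that $r''=(a+o(1))r^3$, and hence

$$\eta r\to\alpha,\quad\eta^2r'\to\alpha,\quad\eta p_0\to0,\quad\eta^2p_0'\to0.$$

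The Cauchy data of $\eta\psi_0(i\tau+\eta\theta)$ at $\theta=-i$ therefore tend to those of $(0,\alpha/\theta)$, which solves the limiting equation. Continuous dependence along the lower half of the circle $|\theta|=1$ completes the proof. ∎

The uniqueness and implicit-function arguments of Lemma 1 carry over to the continuum, so $\psi_0$ is continuous in β. The spectral gap, the Cauchy data and the comparison constants above are thus locally uniform in β. So are the limits in Lemma 4. Below, β may vary with h in a compact subset of $(1,\infty)$.

### B. Approximation in the strip

Let Ψ be the band-limited interpolant of ψ.

**Lemma 5.** *There is Z such that, for small h, $\|\Psi-\psi_0\|_{\tau-\eta}\lesssim h^2\eta^{-5/2}$ for $Zh\le\eta\le\tau$.*

*Proof.* By (11) and Lemma 4, $\mathcal I\psi_0-\psi_0$ obeys this bound, so it suffices to treat ζ. It solves

$$s\zeta=-\mathcal Ig,\qquad g=F'(\psi_0+\zeta)-F'(\psi_0)+(s+\partial_t^2)\psi_0.$$

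Put $n_j=\|\zeta^{(j)}\|_y$, with $y=\tau-\eta$. Assume for now that $|\zeta|\le\varepsilon/\eta$ on every line up to height y. This holds at $y=0$ by (12).

Since $3a\alpha^2=6$ and $|b|<a$, Lemma 4 gives $|F''(\psi_0)|\le(6+o(1))\eta^{-2}$ on the line as $\eta\to0$. Hence

$$\|g\|_y\le(6+o(1)+O(\varepsilon))\eta^{-2}n_0+O(h^2\eta^{-9/2}),$$
$$\|g'\|_y\lesssim\eta^{-3}n_0+\eta^{-2}n_1+h^2\eta^{-11/2}.$$

We also have $n_2\le\|g\|_y+O(h)\|g'\|_y$ and $n_1^2\le n_0n_2$. Choose ε and $\eta_0$ small and Z large. Then

$$n_2\le7\eta^{-2}n_0+O(h^2\eta^{-9/2})\qquad(Zh\le\eta\le\eta_0),$$

while $n_2\lesssim n_0+h^2$ for $\eta\ge\eta_0$.

Taylor's formula in y gives

$$n_0(y)\le O(h^2)+\int_0^y(y-y')n_2(y')\,dy'.$$

Gronwall's inequality yields $n_0,n_2\lesssim h^2$ for $\eta\ge\eta_0$. Beyond that point, integrating $\eta^{-9/2}$ twice produces at most $\frac4{35}\eta^{-5/2}$. So $W=\sup\eta^{5/2}n_0$ satisfies $W\le O(h^2)+\frac45W$.

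Thus $n_j\lesssim h^2\eta^{-5/2-j}$ for $j\le2$, with constants independent of large Z. It follows that $|\zeta|\le\sqrt{n_0n_1}\lesssim Z^{-2}/\eta$. For large Z this improves the assumed bound, and continuity in y removes the assumption. ∎

### C. The limit of the Fourier transform

Define $g_h$ on $(h,\pi)$ by

$$\hat\Psi(k/h)=-2\pi i\alpha\,e^{-\tau k/h}g_h(k),$$

and extend it by zero.

**Lemma 6.** *The functions $g_h$ are bounded in $L^2$ and converge in $L^1$ to $(0,m)$.*

*Proof.* Put $t=-i\tau+h\theta$. On each line $\operatorname{Im}\theta=1/\delta\ge Z$, Lemma 4 and dominated convergence give

$$h(\psi_0-\psi_*)\to(0,\alpha/\theta)\ \text{ in }L^2,\qquad\frac\alpha\theta=-i\alpha\int_0^\infty e^{ik\theta}dk.$$

By Lemma 5, $h(\Psi-\psi_0)$ has $L^2$ norm $O(\delta^{5/2})$ on that line. Let $e_h=g_h-(0,m)$. Plancherel's theorem and $m=1+O(k^2)$ give

$$\limsup_{h\to0}\|e_h\|_{L^2(0,\delta)}\lesssim\delta^{5/2},\qquad0<\delta\le\pi. \tag{13}$$

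For $\delta>1/Z$ this uses the line $\operatorname{Im}\theta=Z$.

On that line, split $h\Psi=\Theta+h\Psi_\flat$, where $\Theta=-i\alpha\int g_he^{ik\theta}dk$ is bounded in $L^2\cap L^\infty$. The remainder has only frequencies $\xi\le1$. By (12), the functions $\Psi_\flat$, $F'(\Psi_\flat)$ and $F(\Psi_\flat)$ are therefore bounded in $L^\infty$, $L^2(dt)$ and $L^1(dt)$, respectively. With $F_4$ the quartic part of F, Taylor expansion gives

$$h^3F'(\Psi)=F_4'(\Theta)+O_{L^2(d\theta)}(h),\qquad h^4F(\Psi)=F_4(\Theta)+O_{L^1(d\theta)}(h). \tag{14}$$

Put $G=F'(\Psi)$. Shifting the contour, we find on $0<k<3\pi$

$$h^2e^{\tau k/h}\hat G(k/h)=4\pi i\alpha\,\mathcal N(g_h)+O_{L^2}(h), \tag{15}$$

where

$$\mathcal N(g)=\big(g_p^{*3}+\tfrac ba\,g_p*g_q*g_q,\ \ g_q^{*3}+\tfrac ba\,g_q*g_p*g_p\big).$$

The functions $\mathcal N(g_h)$ are uniformly bounded by (13).

Equation (2) reads

$$s\hat\Psi(\xi)=-\hat G(\xi)-\sigma\hat G(\xi-2\pi/h)-\sigma\hat G(\xi+2\pi/h).$$

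After multiplication by $h^2e^{\tau k/h}$, the last two terms carry a factor at most $e^{-2\tau(\pi-k)/h}$, by (15) and $|\hat G(-\xi)|=|\hat G(\xi)|$. Hence

$$(1-\cos k)g_h=\mathcal N(g_h)+o_{L^1}(1)\quad\text{on }(0,\pi).$$

Subtract (4). Let $\omega(\delta)=\limsup\int_0^\delta|e_h|$, where $|\cdot|$ sums the moduli of the components. By (13), $\omega\lesssim\delta^3$.

The terms linear in $e_h$ are at most $3|e_h|*m*m$, and $m*m=k+O(k^3)$. The remaining terms are bounded at k by a constant times

$$\|e_h\|_{L^1(0,k)}^2+\|e_h\|_{L^1(0,k)}\|e_h\|_{L^2(0,k)}^2.$$

Divide by $1-\cos k$, integrate over $(\delta',\delta)$, and let $h\to0$ and then $\delta'\to0$. This gives

$$\omega(\delta)\le\int_0^\delta\Big[\frac6{k^2}\int_0^k\omega(l)\,dl+O(k)\,\omega(k)\Big]dk.$$

So $W(\delta)=\sup_{k\le\delta}k^{-3}\omega(k)$ satisfies $W\le\frac12W+O(1)\int_0^\delta kW\,dk$. By Gronwall's inequality, $W=0$. ∎

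### D. The eigenvalue

Let w be the samples of $\Psi'$, and put $f=Lw$. Differentiating (2) gives $f=\partial G$. In the present units, (9) becomes

$$\hat f(\xi)=(2\pi i\sigma/h)\,[\hat G(\xi+2\pi/h)-\hat G(\xi-2\pi/h)].$$

Since $\Psi'\cdot G=F(\Psi)'$, we obtain

$$\langle w,f\rangle=-2\sigma(2\pi/h)^2\,\widehat{F(\Psi)}(2\pi/h).$$

By Lemma 6, $g_h\to(0,m)$ in $L^{4/3}$, so fourfold convolutions converge uniformly. Equation (14) then gives

$$h^3e^{2\pi\tau/h}\widehat{F(\Psi)}(2\pi/h)=2\pi\alpha^4\tfrac a4S+o(1)=\frac{2\pi S}a+o(1).$$

Hence

$$\langle w,f\rangle=-\sigma\frac{16\pi^3S}a\,h^{-5}e^{-2\pi\tau/h}(1+o(1)). \tag{16}$$

Next, (15) bounds $|\hat f(k/h)|$ on $(0,\pi)$ by $h^{-3}e^{-\tau(2\pi-k)/h}[O(1)+O_{L^2}(h)]$. This is concentrated within $O(h)$ of $k=\pi$, so

$$\|f\|_{H^{-1}}^2\lesssim h^{-4}e^{-2\pi\tau/h}. \tag{17}$$

Split $w=w_\parallel+w_\perp$, with $w_\parallel$ along the lowest eigenvector of L. On the orthogonal complement, the spectral gap and the bound $L\ge s-O(1)$ give $L\gtrsim1+s$. Therefore

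$$\|w_\perp\|_{H^1}^2\lesssim\langle w_\perp,Lw_\perp\rangle=\langle w_\perp,f\rangle\lesssim\|f\|_{H^{-1}}^2.$$

Thus $\lambda_\sigma\|w_\parallel\|^2=\langle w,f\rangle+O(\|f\|_{H^{-1}}^2)$, and $\|w_\parallel\|=\|\psi_0'\|+o(1)$. The error (17) is smaller than (16) by a factor h. This proves part (a) of the Theorem.

At C=0, direct evaluation gives $\lambda_-=\min(2,\kappa)$ and $\lambda_+=-2\kappa/(\beta+1)$. Continuity gives the signs at small C.

In the variables $(u,-v)$, the operator L is irreducible with nonpositive off-diagonal entries. So near any of its zeros $\lambda_\sigma$ is a simple isolated eigenvalue, and hence analytic in C. The accumulation points of its zeros thus form an open and closed set, which is empty by (a). The zeros lie in a compact interval, so there are finitely many. This proves (c).

Finally, (a) gives the signs for $C\ge C_1$ and all β near 3. On the compact interval $[0,C_1]$ they follow, for β close enough to 3, from section IV and continuity. This proves (b). ∎

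## VI. Conclusions

The bond-centered DW is nonlinearly stable, and the site-centered DW is unstable, at weak and at strong coupling for every β>1. For β near 3 this holds at every coupling. At β=3, where $\tau=\pi/\sqrt2$, Eq. (5) has the factor $h^{-5}e^{-\sqrt2\pi^2/h}$ known from the scalar problem [6]. What is new in that case is the sign at all C.

For β=2, the stability of the site-centered DW for all C>0.61, reported in Ref. [1], fails on the infinite lattice. A plausible explanation, which we have not proved, is that on a finite chain the two conserved powers pin the wall once $|\lambda_+|$ is small.

Our constants δ and $C_1$ are not explicit. For β away from 3, including β=2, we have not excluded finitely many changes of stability at intermediate C. We conjecture that there are none.
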